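\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
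\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\Vbar}{\overline{V}}

\title{Equivariant derived categories inside resolutions\\ of quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G\subset\GL(V)$ be a finite group without pseudo-reflections such that $V/G$ has canonical singularities.
Bondal and Orlov conjectured that $D^b(\coh^G V)$ embeds into the derived category of any resolution of $V/G$.
We prove this for all sufficiently high resolutions in three situations, in each of which $G$ may be non-abelian and $\dim V$ is unbounded.
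In particular, it holds for $V=W\oplus W^*$ with an arbitrary finite group $G\subset\GL(W)$, and more generally for the cotangent bundle of any orbifold.

{\em MSC 2020}: 14E16; 14F08; 14L24
\end{abstract}

\section{Introduction}

The derived McKay correspondence compares a resolution $Y$ of a quotient singularity $X=V/G$ with the orbifold $[V/G]$.
Kawamata's DK hypothesis \cite{Kawamata_GL3} predicts that the signs of the discrepancies decide which of the two derived categories contains the other.
For surfaces, the case of non-positive discrepancies is well understood.
Ishii \cite{Ishii} proved for small or abelian $G$, and Nimura \cite{Nimura} for all $G$, that these resolutions are exactly the moduli spaces of stable $G$-constellations for generic parameters.
Their derived categories embed into $D^b(\coh^G V)$.

In higher dimensions such resolutions need not exist, and this paper deals with the opposite inequality.
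Suppose that $G$ has no pseudo-reflections and that $X$ is canonical, so that all discrepancies are non-negative.
Bondal and Orlov \cite[Conjecture 5.1]{BO} expect a fully faithful functor
\begin{equation}\label{eq:intro}
D^b(\coh^G V)\hookrightarrow D^b(\coh Y)
\end{equation}
for every resolution $Y$.
Then the equivariant derived category would be a categorical resolution of $X$ lying inside a geometric one, as in \cite{Kuznetsov}.

Already the existence of a single $Y$ with an embedding \eqref{eq:intro} is a problem.
It is known for $G\subset\SL(V)$ with $\dim V\le3$ \cite{BKR}, for symplectic quotients which have a symplectic resolution \cite{BK}, and for abelian groups by Kawamata's toric theory \cite{Kawamata_log,Kawamata_toric}.
See \cite{Abuaf,KPS} for groups of scalars.
There is no general principle to appeal to, since the inequality part of the DK hypothesis fails for arbitrary birational maps \cite{ZZ}.
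The theorem of \cite{BLS} does embed the derived category of a projective orbifold into that of a smooth variety, but this variety has larger dimension in general.
We prove the following theorem, where the age is the one recalled in \S\ref{subsec:def}.

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:intro}
Let $G\subset\GL(V)$ be a finite subgroup and put $n=\dim V$. Assume one of the following.
\begin{enumerate}
\item[(1)] $V$ has a direct summand $W\oplus W^*$, where $W$ is faithful.
\item[(2)] $V=W\oplus W'$, where $W$ is faithful and $\age(g|W')\ge1$ for all $g\ne1$.
\item[(3)] $n\ge63$, $G$ contains at most $n$ scalar matrices, and $|\tr g|\le n/10$ for every non-scalar $g\in G$.
\end{enumerate}
Then $V/G$ has a resolution $Y_0$ such that $D^b(\coh^G V)$ is a semiorthogonal component of $D^b(\coh Y)$ for every resolution $Y$ dominating $Y_0$.
The embedding is linear over $V/G$, preserves the structure sheaf, and is the identity over a dense open subset.
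\end{theorem}

Case (1) applies to every finite group, whereas $(W\oplus W^*)/G$ can have a crepant resolution only if $G$ acts on $W$ as a reflection group \cite{Verbitsky}.
Case (2) covers all but finitely many representations of any non-abelian simple group, up to trivial summands.
Case (3) yields all faithful representations of the simple groups of Lie type over large fields (Corollary \ref{cor:simple}).
There is also a global version of (1) and (2), which includes the cotangent bundle of an arbitrary orbifold (Theorem \ref{thm:fibration}).
These results fall short of the full conjecture of Bondal and Orlov.
They do not treat every canonical quotient, and they do not treat a prescribed resolution, such as a crepant one.

As in \cite{Ishii}, we reduce the problem to abelian groups.
In \S\ref{sec:abelian} we treat canonical orbifolds which are torus quotients.
We construct one smooth variety with a torus action which has both the orbifold and a resolution as GIT quotients, and we join the two by wall-crossings along which the derived category only decreases.
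Any orbifold becomes a torus quotient after the blow-ups of Bergh and Rydh \cite{BR}, but blow-ups can destroy the property of being canonical.
The essential point is therefore to bound ages from below throughout this process.
This is done in \S\ref{sec:iterated} for (1) and (2), and in \S\ref{sec:characters} for (3).

\section{Orbifolds and torus quotients}

\subsection{Definitions}\label{subsec:def}

We work over $\bC$, and functors between derived categories are derived.
A {\it resolution} of a variety is a projective birational morphism from a smooth variety; it need not be an isomorphism over the whole smooth locus.
An {\it orbifold} $\cX$ is a smooth connected separated Deligne--Mumford stack of finite type with trivial generic stabilizer and quasi-projective coarse space.
The stabilizer $G_x$ of a point $x$ acts faithfully on the tangent space $T_x$.
\'Etale locally on the coarse space, $\cX$ is isomorphic to $[T_x/G_x]$ near $x$.

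Let $g$ be an automorphism of finite order of a vector space $E$, with eigenvalues $e^{2\pi\sqrt{-1}\alpha_j}$, $0\le\alpha_j<1$.
We call the $\alpha_j$ the {\it weights} of $g$ and put $\age(g|E)=\sum_j\alpha_j$.
If $g\neq1$, we denote its smallest non-zero weight by $w(g|E)$.

A {\it model} of a quasi-projective variety $X$ is an orbifold with a birational morphism to $X$ whose coarse space is projective over $X$.

\begin{definition}\label{def:preceq}
For models $\pi:\cY\to X$ and $\pi':\cY'\to X$, we write $\cY\preceq\cY'$ if there is a fully faithful exact functor $\Phi:D^b(\coh\cY)\to D^b(\coh\cY')$ with the following properties.
\begin{enumerate}
\item[(a)] The image of $\Phi$ is a component of a semiorthogonal decomposition.
\item[(b)] $\Phi(\cO)\cong\cO$, and $\Phi(F\otimes\pi^*A)\cong\Phi(F)\otimes\pi'^*A$ functorially for perfect complexes $A$ on $X$.
\item[(c)] Over some dense open subset of $X$, both $\pi$ and $\pi'$ are isomorphisms and $\Phi(F)\cong F$ functorially.
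\end{enumerate}
\end{definition}

This relation is transitive, and it is preserved when we compose with a projective birational morphism $X\to X_0$.
If $f:\cY'\to\cY$ is a representable morphism of models, such as a blow-up with smooth center, then $\cY\preceq\cY'$.
Indeed $f_*\cO=\cO$, so we can take $\Phi=f^*$.

\subsection{Orbit cones}\label{subsec:cones}

Let a torus $\bT$ with character lattice $M$ act on a variety $B$.
Let $p:B\to X$ be a good quotient, that is, an invariant affine morphism with $(p_*\cO_B)^{\bT}=\cO_X$.
A function $f$ has degree $\chi\in M$ if $f(tb)=\chi(t)f(b)$.
By a {\it semi-invariant at $b\in B$} we mean a homogeneous function which is defined over a neighborhood of $p(b)$ and does not vanish at $b$.
The degrees of these functions generate a rational polyhedral cone $C(b)\subset M_\bR$, the {\it orbit cone} of $b$, and their common kernel is the stabilizer $\bT_b$.

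We use the following standard facts; see \cite[\S3.1]{ADHL}.
There are finitely many orbit cones, and a face of an orbit cone is an orbit cone.
For a one-parameter subgroup $\lambda$, the limit $\lim_{t\to0}\lambda(t)b$ exists if and only if $\lambda\ge0$ on $C(b)$, and then its orbit cone is $C(b)\cap\lambda^\perp$.
The semistable locus of $\theta\in M_\bQ$ is
\[
B(\theta)=\{b\in B\mid\theta\in C(b)\},
\]
and it has a good quotient which is projective over $X$.

We call $\theta$ {\it generic} if all stabilizers on $B(\theta)$ are finite, that is, if $\theta$ lies on no orbit cone of positive codimension.
Then $\theta$ is an interior point of every orbit cone containing it, and $B(\theta)$ does not change when $\theta$ is slightly perturbed.

\subsection{Results of \cite{BFK} and \cite{HL}}

Let $U$ be a smooth quasi-projective $\bT$-variety with a good quotient, and let $\lambda$ be a one-parameter subgroup. Put
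\[
S^\pm=\{b\in U\mid\lim_{t\to0}\lambda(t)^{\pm1}b\text{ exists in }U\}.
\]
For a fixed point $z\in U^\lambda$, let $\eta^+(z)$ be the sum of the positive $\lambda$-weights on $T_zU$, and let $-\eta^-(z)$ be the sum of the negative ones.
Let $\cW^\pm\subset D^b(\coh^{\bT}U)$ consist of the complexes whose derived fiber at each $z\in U^\lambda$ has all its $\lambda$-weights in $[0,\eta^\pm(z))$.

\begin{theorem}[{\cite[Theorem 2.10]{HL}, \cite[Theorem 3.5.2]{BFK}}]\label{thm:window}
Restriction gives equivalences
\[
\cW^+\cong D^b(\coh^{\bT}(U\setminus S^-)),\qquad
\cW^-\cong D^b(\coh^{\bT}(U\setminus S^+)).
\]
If $\eta^-(z)\le\eta^+(z)$ for all $z\in U^\lambda$, then $\cW^-$ is a semiorthogonal component of $\cW^+$.
\end{theorem}

In \cite{BFK} the fixed locus is connected.
The parts of $S^+\cup S^-$ belonging to different components of $U^\lambda$ are disjoint because $U$ has a good quotient, so they can be treated one at a time.

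\section{The Reid--Tai condition}

We say that an orbifold $\cX$ satisfies the {\it Reid--Tai condition} if
\[
\age(g|T_x)\ge1\qquad\text{for all }x\in\cX\text{ and all }g\in G_x\setminus\{1\}.
\]
By \cite[(4.11)]{Reid}, this holds if and only if the stabilizers are trivial in codimension one and the coarse space $X$ has canonical singularities.
In this case $K_\cX$ is the pull-back of $K_X$, and $K_\cX\le K_Y$ for every resolution $Y$ of $X$.
The form of the conjecture of Bondal and Orlov which we study is the following.

\begin{conjecture}\label{conj}
If an orbifold $\cX$ satisfies the Reid--Tai condition, then its coarse space has a resolution $Y$ with $\cX\preceq Y$.
\end{conjecture}

If $\cX\preceq Y$, then $\cX\preceq Y'$ for every resolution $Y'$ dominating $Y$.
Thus the conjecture is a statement about all sufficiently high resolutions.

\section{Abelian stabilizer case}\label{sec:abelian}

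We call an orbifold $\cX$ a {\it torus quotient} if it has line bundles $\cL_1,\dots,\cL_k$ such that every $G_x$ acts faithfully on the fiber of $\bigoplus_i\cL_i$ at $x$.
The stabilizers are then abelian.

\begin{theorem}\label{thm:abelian}
Conjecture \ref{conj} is true for torus quotients.
\end{theorem}

For toric orbifolds this is due to Kawamata \cite{Kawamata_log,Kawamata_toric}.
The orbifolds that we meet later do not come with a toroidal structure, so we give a different argument.
Throughout this section, $\cX$ is a torus quotient satisfying the Reid--Tai condition, $X$ is its coarse space, and $\nu>0$ is an integer such that $\nu K_X$ is Cartier.

Consider a smooth variety $B$ with an action of a torus $\bT$, a good quotient $p:B\to X$, and regular functions $u_1,\dots,u_l$ of degrees $\delta_1,\dots,\delta_l$, subject to the following conditions.
\begin{enumerate}
\item[(P1)] The zero scheme $D_i$ of $u_i$ is a smooth irreducible divisor, and it does not dominate $X$. The $D_i$ are distinct.
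\item[(P2)] $[B^\circ/\bT]\cong\cX$ over $X$, where $B^\circ=B\setminus\bigcup_iD_i$.
\end{enumerate}
Over a dense open subset $X^\circ\subset X$, the map $p$ is a $\bT$-torsor.
There we have $C(b)=M_\bR$, and an invariant volume form on $\bT$ identifies $p^*\omega_X$ with $\omega_B$.
A local generator of $\cO_X(\nu K_X)$ therefore defines an invariant rational section $\Omega$ of $\omega_B^{\otimes\nu}$.
Since $\bT$ acts freely on $B^\circ$ in codimension one, $\Omega$ has no zeros or poles on $B^\circ$. Hence
\begin{equation}\label{eq:discrepancy}
\operatorname{div}\Omega=\nu\sum_ia_iD_i
\end{equation}
with rational numbers $a_i$ which do not depend on the generator.

\begin{definition}
A {\it presentation} of $\cX$ consists of $(B,\bT,u_1,\dots,u_l)$ satisfying (P1) and (P2), together with a generic $\theta\in M_\bQ$, such that $a_i\ge0$ for all $i$.
\end{definition}

For a presentation, $[B(\theta)/\bT]$ is a model of $X$.

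\begin{proof}[Proof of Theorem \ref{thm:abelian}]
By Proposition \ref{prop:free} below, there is a presentation such that $\bT$ acts freely on $B(\theta)$.
Then $Y=B(\theta)/\bT$ is a resolution of $X$, and Proposition \ref{prop:monotone} gives $\cX\preceq Y$.
\end{proof}

\subsection{Comparison of the two quotients}

\begin{proposition}\label{prop:monotone}
For any presentation, $\cX\preceq[B(\theta)/\bT]$.
\end{proposition}

\begin{proof}
Put $\theta_0=\sum_i\delta_i$ and $\kappa=\sum_ia_i\delta_i$. We first show that
\begin{equation}\label{eq:chamber}
B(\theta_1+t\kappa)=B^\circ\qquad\text{for all $\theta_1$ near $\theta_0$ and all }t\ge0.
\end{equation}
Let $b\in B^\circ$. Then $C(b)$ contains every $\delta_i$, and hence $\kappa$.
All stabilizers on $B^\circ$ are finite, so its orbits are closed in $B^\circ$, and therefore $C(b)+\sum_i\bR\delta_i=M_\bR$.
A linear form which is non-negative on $C(b)$ and vanishes at $\theta_0$ vanishes on all $\delta_i$, so it is zero.
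Thus $\theta_0$ is an interior point of $C(b)$, which gives the inclusion $\supset$.

Let $b\notin B^\circ$.
A function of degree $\sum_ik_i\delta_i$ with positive integers $k_i$ is the product of $\prod_iu_i^{k_i}$ and an invariant function on $B^\circ$.
The latter comes from $X$, so the product vanishes at $b$.
Since $a_i\ge0$, it follows that $\theta_0$ is not in the closed rational cone $C(b)-\bR_{\ge0}\kappa$.
There are finitely many orbit cones, so \eqref{eq:chamber} follows.

Choose finitely many rational hyperplanes in $M_\bR$ such that each orbit cone of positive codimension lies in one of them, and each orbit cone of codimension at least two lies in two of them.
Consider the broken line
\[
\theta\longrightarrow\theta+t\kappa\longrightarrow\theta_1+t\kappa.
\]
For $t\gg0$, its second segment meets only hyperplanes which contain $\kappa$.
We perturb $\theta$, choose a general rational $\theta_1$ near $\theta_0$, and then take a large rational $t$.
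In this way no vertex lies on a hyperplane and no point of the broken line lies on two of them.
The semistable locus can change only where a hyperplane is crossed.

Let $\theta_*$ be a crossing point, and let $\theta_+$ and $\theta_-$ be points just before and just after it.
By \eqref{eq:chamber}, it is enough to prove
\begin{equation}\label{eq:onewall}
[B(\theta_-)/\bT]\preceq[B(\theta_+)/\bT].
\end{equation}
Write the hyperplane as $\lambda^\perp$ with $\langle\lambda,\theta_+\rangle>0$.
On both segments we have $\langle\lambda,\kappa\rangle\le0$.

Put $U=B(\theta_*)$.
For $b\in U$, the cone $C(b)$ coincides near $\theta_*$ with $M_\bR$, with $\lambda^\perp$, or with a half-space bounded by $\lambda^\perp$.
Thus $\theta_-\notin C(b)$ if and only if $\lambda\ge0$ on $C(b)$, and in that case $\lim_{t\to0}\lambda(t)b$ lies in $U$.
This shows $B(\theta_-)=U\setminus S^+$, and similarly $B(\theta_+)=U\setminus S^-$.

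Let $z\in U^\lambda$.
By \eqref{eq:discrepancy}, $\Omega/\prod_iu_i^{\nu a_i}$ generates $\omega_B^{\otimes\nu}$ near $z$, and it has degree $-\nu\kappa$.
Comparing $\lambda$-weights at $z$, we get
\[
\eta^+(z)-\eta^-(z)=-\langle\lambda,\kappa\rangle\ge0.
\]
Moreover $\eta^-(z)>0$.
Otherwise $S^+$ would contain a non-empty open set, which is impossible since $C(b)=M_\bR$ over $X^\circ$.
Hence $\cO_U\in\cW^-\subset\cW^+$.
Both subcategories are stable under tensoring with pull-backs of perfect complexes on $X$, as these have weight zero.
Therefore the functor given by Theorem \ref{thm:window} has the properties in Definition \ref{def:preceq}, and \eqref{eq:onewall} holds.
\end{proof}

\subsection{Removing the stabilizers}

\begin{proposition}\label{prop:free}
There is a presentation such that $\bT$ acts freely on $B(\theta)$.
\end{proposition}

The proof rests on the following modification of a presentation.
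It is a variant of W{\l}odarczyk's cobordant blow-up \cite{Wlodarczyk}, applied to the valuation that Ito and Reid \cite{IR} attach to a group element.

Suppose a presentation is given, and let $g\in\bT$ be an element of order $r>1$.
Let $Z$ be a connected component of the fixed locus $B^g$ which meets $B(\theta)$.
It is a smooth, closed and $\bT$-invariant subvariety which does not meet $p^{-1}(X^\circ)$.
Let $q:B\to Q=B/\langle g\rangle$ be the quotient map and decompose
\[
q_*\cO_B=\bigoplus_c\cO_c,\qquad c\in\{0,\tfrac1r,\dots,\tfrac{r-1}r\},
\]
where $\cO_c$ consists of the functions with $f(gb)=e^{2\pi\sqrt{-1}c}f(b)$.
With a new variable $u$, put
\[
\cA^\infty=\bigoplus_c\cO_c\,u^{-c}[u,u^{-1}],\qquad
\cA^1=\cO_0[\,u,\ \cO_c\,u^{-c}\ (c>0)\,]\subset\cA^\infty.
\]
These algebras agree outside $q(B^g)$.
Indeed, near such a point some $f\in\cO_c$ with $c>0$ is a unit, and $(fu^{-c})^r=f^ru^{-rc}$ shows that $u$ is invertible in $\cA^1$.
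So we can glue $\cA^1$ on $Q\setminus q(B^g\setminus Z)$ with $\cA^\infty$ on $Q\setminus q(Z)$.
Call the result $\cA$ and put $B'=\Spec_Q\cA$.

If $f$ has degree $\chi$, we give $fu^{-s}$ the degree $(\chi,s)$ in the lattice
\[
M'=\{(\chi,s)\in M\oplus\bQ\mid\chi(g)=e^{2\pi\sqrt{-1}s}\}.
\]
This defines an action on $B'$ of the torus $\bT'$ with character lattice $M'$, and $B'\to X$ is a good quotient.
Let $D'$ be the zero scheme of $u$.
If $u_i\in\cO_{c_i}$, put $u_i'=u_iu^{-c_i}$.
Finally, let $\theta'=(\theta,\varepsilon)$ with a small rational $\varepsilon>0$.

\begin{step}\label{step:smooth}
$B'$ is smooth, and $(B',\bT',u_1',\dots,u_l',u)$ satisfies {\rm(P1)} and {\rm(P2)}.
\end{step}

\begin{proof}
We have $\cA[u^{-1}]=\cA^\infty$.
The degree of $u$ is $(0,-1)$, and $M'/\bZ(0,1)\cong M$.
Setting $u=1$ in $\cA^\infty$ gives back $q_*\cO_B$ with its grading.
So a splitting of $M'\to M$ gives $B'\setminus D'\cong B\times\bC^\times$ and
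\begin{equation}\label{eq:open}
[(B'\setminus D')/\bT']\cong[B/\bT].
\end{equation}

Let $z\in Z$.
Choose homogeneous functions $f_1,\dots,f_N$ over a neighborhood of $p(z)$ whose differentials form a basis of $T_z^*B$, and put $x_j=f_j-f_j(z)$.
Then $x_j\in\cO_{\alpha_j}$ for some $\alpha_j$, and $x_j=f_j$ if $\alpha_j>0$.
Near $q(z)$, the map $q$ is an \'etale base change of $\bC^N\to\bC^N/\langle g\rangle$, so we can compute $\cA$ on $\bC^N$.
Put $x_j'=x_ju^{-\alpha_j}$.
For a monomial $\prod_jx_j^{e_j}$ in $\cO_c$, the number $e=\sum_j\alpha_je_j-c$ is a non-negative integer and
\[
u^{-c}\prod_jx_j^{e_j}=u^e\prod_j(x_j')^{e_j}.
\]
Therefore $\cA$ is, near $q(z)$, an \'etale base change of the polynomial ring
\begin{equation}\label{eq:local}
\bC[u,x_1',\dots,x_N'].
\end{equation}
It follows that $B'$ and $D'$ are smooth.
Moreover, $D'\to q(Z)\cong Z$ is a smooth map whose fibers are affine spaces, with coordinates the $x_j'$ such that $\alpha_j>0$.
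So $D'$ is irreducible and does not dominate $X$.

If $u_i(z)\ne0$, then $u_i'=u_i$ is a unit over $q(z)$.
If $u_i(z)=0$, we can take $u_i$ as one of the $x_j$ because $D_i$ is smooth, and then $u_i'$ is one of the $x_j'$.
Hence the zero scheme $D_i'$ of $u_i'$ is smooth and does not contain $D'$.
It is therefore the closure of the divisor corresponding to $D_i$ under \eqref{eq:open}.
This gives (P1) and (P2).
\end{proof}

\begin{step}\label{step:stabilizer}
Under \eqref{eq:open}, $B'(\theta')\setminus D'$ corresponds to $B(\theta)\setminus Z$.
The set $B'(\theta')\cap D'$ is non-empty.
Each of its points $b'$ lies over a point $z\in Z\cap B(\theta)$, and $|\bT'_{b'}|<|\bT_z|$.
\end{step}

\begin{proof}
Let $b'\in B'$ and $b\in B$ have the same image in $Q$.
The part of $\cA$ with $s=0$ is $\cO_Q$, so
\[
C(b')\cap(M_\bR\times\{0\})=C(b).
\]
We claim that $b'\in B'(\theta')$ if and only if $b\in B(\theta)$ and $C(b')$ contains a point $(\chi,s)$ with $s>0$.
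The ``only if'' part holds for small $\varepsilon$ because the orbit cones are closed and finite in number.
For the converse, write
\[
(\theta,\varepsilon)=\frac\varepsilon s(\chi,s)+\Bigl(\theta-\frac\varepsilon s\chi,\ 0\Bigr)
\]
and use that $\theta$ is an interior point of $C(b)$.

Over $Q\setminus q(Z)$, such a point $(\chi,s)$ always exists since $u$ is invertible there.
Over $q(z)$ with $z\in Z$, it exists if and only if $x_j'(b')\ne0$ for some $j$ with $\alpha_j>0$, by \eqref{eq:local}.
This forces $u(b')=0$, since $(x_j')^ru^{r\alpha_j}=x_j^r$ vanishes at $z$.
We have proved everything except the inequality.

Let $M_z\subset M$ be generated by the degrees of the semi-invariants at $z$, so that $[M:M_z]=|\bT_z|$.
These functions are $g$-invariant, so they are also semi-invariants at $b'$.
So is $x_j'$, which has degree $(\chi,\alpha_j)$ for some $\chi$.
The lattice $(M_z\times\{0\})+\bZ(0,1)$ has index $|\bT_z|$ in $M'$.
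Comparing determinants, we see that $(M_z\times\{0\})+\bZ(\chi,\alpha_j)$ has index $\alpha_j|\bT_z|$.
Hence $|\bT'_{b'}|\le\alpha_j|\bT_z|<|\bT_z|$.
\end{proof}

\begin{step}\label{step:presentation}
$(B',\bT',u_1',\dots,u_l',u)$ and $\theta'$ form a presentation.
\end{step}

\begin{proof}
Step \ref{step:stabilizer} shows that $\theta'$ is generic.
By \eqref{eq:open}, the coefficient of $D_i'$ in \eqref{eq:discrepancy} is $a_i\ge0$.
Since $X$ has canonical singularities, a local generator of $\cO_X(\nu K_X)$ pulls back to a regular pluricanonical form on the model $[B'(\theta')/\bT']$.
Thus $\Omega$ is regular on $B'(\theta')$.
The irreducible divisor $D'$ meets this open set, so its coefficient is also non-negative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Let $B\to\cX$ be the torsor under $\bT=(\bC^\times)^k$ associated with $\cL_1,\dots,\cL_k$.
Its stabilizers are trivial, so it is an algebraic space.
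The map $B\to\cX$ is affine, and push-forward of quasi-coherent sheaves along $\cX\to X$ is exact.
By Serre's criterion $B$ is affine over $X$.
This gives a presentation with $l=0$ and $\theta=0$.

Given any presentation, let $h$ be the largest order of a stabilizer on $B(\theta)$, and suppose $h>1$.
The locus $\Gamma$ where this order is attained is the disjoint union of the closed sets $B(\theta)^A$, where $A$ runs over the finitely many subgroups of $\bT$ of order $h$.
So the stabilizer is constant on each connected component of $\Gamma$.
Choose one component and an element $g\ne1$ of its stabilizer, and let $Z$ be the component of $B^g$ containing it.
Every component of $\Gamma$ is either contained in $Z$ or disjoint from $Z$.
By Steps \ref{step:stabilizer} and \ref{step:presentation}, the modification gives a presentation in which either $h$ is smaller, or $h$ is the same and $\Gamma$ has fewer components.
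After finitely many modifications we have $h=1$.
\end{proof}

\section{Iterated blow-ups}\label{sec:iterated}

We recall the divisorialification procedure of Bergh and Rydh \cite{BR}.
We include the argument because we need to follow the tangent representations through it.

Let $\cX$ be an orbifold with a finite list of line bundles.
Let $K_x\subset G_x$ be the normal subgroup which acts trivially on their fibers at $x$, and put
\[
N_x=T_x/T_x^{K_x},\qquad d(x)=\dim N_x.
\]
If $d$ vanishes identically, then every $K_x$ is trivial and $\cX$ is a torus quotient.

In the local model $[T_x/G_x]$ the line bundles are given by characters, so a nearby point $y\in T_x$ has $K_y=K_x\cap G_y$.
Hence $d(y)\le d(x)$, with equality if and only if $y\in T_x^{K_x}$.
Thus the locus $\cZ$ where $d$ takes its maximum is smooth and closed, and its normal space at $x$ is $N_x$.

Suppose that the maximum is positive.
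One step of the procedure consists of blowing up $\cZ$, pulling back the list, and adding to it the line bundle $\cO(\cE)$ of the exceptional divisor.
A point $x'$ over $x\in\cZ$ is given by a line $\ell\subset N_x$.
The group $G_{x'}\subset G_x$ is the stabilizer of $\ell$, and $K_{x'}$ consists of the elements of $K_x$ which fix $\ell$ pointwise.
As representations of $G_{x'}$,
\begin{equation}\label{eq:tangent}
T_{x'}\cong T_x^{K_x}\oplus\ell\oplus\bigl((N_x/\ell)\otimes\ell^{-1}\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:persist}
T_{x'}\cong T_x\ \text{ as representations of }K_{x'},\qquad
T_x^{K_x}\oplus\ell\subset T_{x'}^{K_{x'}}.
\end{equation}
So $d(x')<d(x)$, and after finitely many steps we reach a torus quotient $\widetilde\cX\to\cX$.

The age of an element can become much smaller on $\widetilde\cX$, but one of its weights survives.

\begin{lemma}\label{lem:survive}
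Start the procedure with the empty list.
If $\tilde x\in\widetilde\cX$ lies over $x\in\cX$ and $g\in G_{\tilde x}\setminus\{1\}$, then
\[
\age(g|T_{\tilde x})\ge w(g|T_x).
\]
\end{lemma}

\begin{proof}
Let $x=x_0,x_1,\dots,x_s=\tilde x$ be the images of $\tilde x$ at the successive stages.
We have $g\in K_{x_0}=G_x$ and $g\notin K_{x_s}=\{1\}$.
Let $i$ be the first index with $g\notin K_{x_i}$.
Then $x_{i-1}$ lies in the center of the $i$-th blow-up, and $g$ acts on the corresponding line $\ell\subset N_{x_{i-1}}$ with a non-zero weight $\alpha$.
By the first half of \eqref{eq:persist}, $g$ has the same weights on $T_{x_{i-1}}$ as on $T_x$, so $\alpha\ge w(g|T_x)$.
By the second half, $\ell$ is a subrepresentation of $T_{x_j}^{K_{x_j}}$ for every $j\ge i$.
Thus $\alpha$ is a weight of $g$ on $T_{\tilde x}$.
\end{proof}

If an orbifold is smooth over another one, we can apply the procedure to the base alone.
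The weights along the fibers are then left untouched.

\begin{theorem}\label{thm:fibration}
Let $f:\cS\to\cX$ be a smooth representable morphism of orbifolds, with relative tangent bundle $T_f$.
Suppose that
\begin{equation}\label{eq:criterion}
w(g|T_{f(y)})+\age(g|T_{f,y})\ge1
\end{equation}
for all $y\in\cS$ and $g\in G_y\setminus\{1\}$.
Then the coarse space of $\cS$ has a resolution $Y$ with $\cS\preceq Y$.
In particular, this holds for the total space $\cS=T^*\cX$ of the cotangent bundle of any orbifold $\cX$.
\end{theorem}

\begin{proof}
Put $\widetilde\cS=\cS\times_\cX\widetilde\cX$.
As $f$ is smooth, $\widetilde\cS\to\cS$ is a composite of blow-ups with smooth centers, so $\cS\preceq\widetilde\cS$.
As $f$ is representable, $\widetilde\cS$ is a torus quotient.
Let $\tilde y\in\widetilde\cS$ have images $y\in\cS$ and $\tilde x\in\widetilde\cX$.
Then $T_{\tilde y}\cong T_{\tilde x}\oplus T_{f,y}$ as representations of $G_{\tilde y}$.
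By Lemma \ref{lem:survive} and \eqref{eq:criterion}, $\widetilde\cS$ satisfies the Reid--Tai condition.
Theorem \ref{thm:abelian} gives a resolution $Y$ with $\widetilde\cS\preceq Y$, and hence $\cS\preceq Y$.

For the cotangent bundle we have $T_{f,y}=T^*_{f(y)}$.
If $\alpha\ne0$ is a weight of $g$ on $T_{f(y)}$, then $1-\alpha$ is a weight on the dual space, so \eqref{eq:criterion} holds.
\end{proof}

\section{The case of small character values}\label{sec:characters}

Theorem \ref{thm:fibration} does not help when $V$ is irreducible.
In this case we have to estimate the last summand of \eqref{eq:tangent}.
We also have to remove the pseudo-reflections which the blow-ups create.

\subsection{Dividing out scalars}

Let $E$ and $N$ be vector spaces and let $H\subset\GL(E)\times\GL(N)$ be a finite group.
Suppose that $H$ contains the group $\mu_m$ which acts trivially on $E$ and by scalars on $N$.
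The quotient $L=(\Bl_0N)/\mu_m$ is the total space of $\cO_{\bP(N)}(-m)$, and we have a diagram
\begin{equation}\label{eq:model}
[(E\times N)/H]\longleftarrow[(E\times\Bl_0N)/H]\longrightarrow[(E\times L)/(H/\mu_m)].
\end{equation}
For $H=\mu_m$, the next lemma is in \cite{Abuaf} and \cite[Theorem B]{KPS}.

\begin{lemma}\label{lem:scalars}
Let $\sigma:\widehat\cX\to\cX$ be the blow-up of an orbifold along a smooth center, and let $\tau:\widehat\cX\to\cX'$ be a morphism of models of the coarse space $X$ of $\cX$.
Suppose that $\tau$ is an isomorphism away from the center.
Suppose also that near each point of the center, \'etale locally on $X$, the pair $(\sigma,\tau)$ has the form \eqref{eq:model} with $m\le\dim N$.
Then $\cX\preceq\cX'$.
\end{lemma}

\begin{proof}
Put $\Phi=\tau_*\sigma^*$.
It satisfies (b) and (c) of Definition \ref{def:preceq}.
It has the right adjoint $\sigma_*(\tau^*(-)\otimes\cO((m-1)\cE))$, where $\cE$ is the exceptional divisor.
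So it remains to show that the unit of the adjunction is an isomorphism.
This is \'etale local on $X$, so we may work with \eqref{eq:model}.
There it suffices to check full faithfulness on the generators $\cO\otimes\rho$, with $\rho$ an irreducible representation of $H$.

Since $\mu_m$ is central in $H$, it acts on $\rho$ by a character.
Therefore $\Phi(\cO\otimes\rho)=\cO(j)\otimes\rho$ for an integer $j$ with $0\le j<m$.
For two representations $\rho,\rho'$ with integers $j,j'$, we have
\[
H^i(L,\cO(j'-j))=\bigoplus_{s\ge0}H^i(\bP(N),\cO(j'-j+sm)).
\]
As $j'-j>-m\ge-\dim N$, this vanishes for $i>0$.
For $i=0$ it is the space of polynomials on $N$ whose terms have degrees congruent to $j'-j$ modulo $m$.
Tensoring with $\bC[E]\otimes\Hom(\rho,\rho')$ and taking invariants, we obtain exactly $\Hom_H(\cO\otimes\rho,\cO\otimes\rho')$.
\end{proof}

\subsection{Estimates for the ages}

\begin{proposition}\label{prop:characters}
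Suppose $G\subset\GL(V)$ satisfies condition {\rm(3)} of Theorem \ref{thm:intro}.
Then $V/G$ has a model $\cX'$ with $[V/G]\preceq\cX'$ which is a torus quotient and satisfies the Reid--Tai condition.
\end{proposition}

\begin{proof}
Let $\mu_m\subset G$ be the subgroup of scalars, put $\Gbar=G/\mu_m$, and let $L$ be the total space of $\cO_{\bP(V)}(-m)$.
Since $m\le n$, Lemma \ref{lem:scalars} gives $[V/G]\preceq\cX_0:=[L/\Gbar]$.
We apply the procedure of \S\ref{sec:iterated} to $\cX_0$, starting with the list which consists of the pull-back of $\cO(-m)$.

Let $x\in\cX_0$ lie over a line $\ell_0\subset V$.
Then $\Vbar=V\otimes\ell_0^{-1}$ is a representation of $G_x\subset\Gbar$, and
\begin{equation}\label{eq:trace}
|\tr(g|\Vbar)|\le n/10\qquad(g\in G_x\setminus\{1\}).
\end{equation}
For a point $y$ over $x$ at any stage, we claim that
\begin{equation}\label{eq:normal}
N_y\cong(\Vbar/\Vbar{}^{K_y})\otimes\psi
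\end{equation}
for a character $\psi$ of $G_y$ which is trivial on $K_y$.
For $y=x$ this follows from $T_x\cong(\Vbar/\bC)\oplus\ell_0^{\otimes m}$.
By \eqref{eq:tangent} it is preserved under each blow-up, with $\psi$ replaced by $\psi\otimes\ell^{-1}$.

The dimension of $\Vbar{}^{K_y}$ is the average of the trace over $K_y$. So \eqref{eq:trace} gives
\begin{equation}\label{eq:d}
\frac{9n}{20}\le d(y)\le\frac{11n}{20}\quad\text{if }|K_y|=2,\qquad\quad
d(y)\ge\frac{3n}5\quad\text{if }|K_y|\ge3.
\end{equation}
Hence, as long as there are points with $|K_y|\ge3$, the center of the next blow-up consists of such points.
We stop at the first stage $\cX_1$ where $|K_y|\le2$ everywhere.

The locus $\cZ_1\subset\cX_1$ where $K_y\ne\{1\}$ is locally $T_y^{K_y}$, so it is smooth and closed.
The generator of $K_y$ acts on its normal space as $-1$.
Let $\widehat\cX$ be the blow-up of $\cX_1$ along $\cZ_1$.
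Let $P\to\widehat\cX$ be the torsor, under a torus $\bT$, defined by the pull-back of the list on $\cX_1$.
The non-trivial stabilizers of $P$ are generated by reflections, so the coarse space $P'$ of $P$ is smooth.
Put $\cX'=[P'/\bT]$.
This is a torus quotient, and the diagram $\cX_1\leftarrow\widehat\cX\to\cX'$ has the local form \eqref{eq:model} with $H=G_y$, $N=N_y$ and $\mu_2=K_y$.
By \eqref{eq:d} and Lemma \ref{lem:scalars},
\[
[V/G]\preceq\cX_0\preceq\cX_1\preceq\cX'.
\]

It remains to check the Reid--Tai condition on $\cX'$.
For any representation $R$, the inequality $|1-e^{2\pi\sqrt{-1}\alpha}|\le2\pi\alpha$ gives
\begin{equation}\label{eq:age_trace}
2\pi\age(g|R)\ge\dim R-|\tr(g|R)|.
\end{equation}
Let $y'\in\cX'$ lie over $x\in\cX_0$, and let $g\in G_{y'}\setminus\{1\}$.
We find a representation $R$ which is contained in $T_{y'}\oplus\bC$ and for which the right hand side of \eqref{eq:age_trace} is at least $n/10$.

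If $y'$ lies over none of the centers blown up after $\cX_0$, then $R=\Vbar$ will do.
Otherwise let $y$ be the image of $y'$ in the last center over which it lies, counting $\cZ_1$ as a center.
Let $\ell\subset N_y$ be the corresponding line and put $R=N_y\otimes\ell^{-1}$.
Then $R\subset T_{y'}\oplus\bC$ by \eqref{eq:tangent} and \eqref{eq:model}.
We regard $g$ as an element of $G_y$, choosing a lift if this center is $\cZ_1$; such a lift is not in $K_y$.
By \eqref{eq:normal},
\[
|\tr(g|R)|=|\tr(g|\Vbar)-\tr(g|\Vbar{}^{K_y})|.
\]
If $g\notin K_y$, then $\tr(g|\Vbar{}^{K_y})$ is the average of $\tr(gk|\Vbar)$ over $k\in K_y$, and every $gk$ is non-trivial.
Thus $|\tr(g|R)|\le n/5$, while $\dim R\ge9n/20$.
If $g\in K_y$, then $|K_y|\ge3$.
Thus $\dim R\ge3n/5$ and $|\tr(g|R)|\le n/10+2n/5=n/2$.

In every case $\age(g|T_{y'})\ge n/(20\pi)$, which exceeds $1$ since $n\ge63$.
\end{proof}

\subsection{Main theorem}

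\begin{theorem}\label{thm:main}
If a finite group $G\subset\GL(V)$ satisfies one of the conditions {\rm(1)}, {\rm(2)}, {\rm(3)} of Theorem \ref{thm:intro}, then $V/G$ has a resolution $Y_0$ such that $[V/G]\preceq Y$ for every resolution $Y$ dominating $Y_0$.
\end{theorem}

\begin{proof}
In cases (1) and (2), write $V=W\oplus W'$ and consider the projection $[V/G]\to[W/G]$.
It is a smooth representable morphism of orbifolds, since $W$ is faithful.
For $g\ne1$ we have $\age(g|W')\ge\age(g|W^*)\ge1-w(g|W)$ in case (1), and $\age(g|W')\ge1$ in case (2).
So Theorem \ref{thm:fibration} gives a resolution $Y_0$ with $[V/G]\preceq Y_0$.
In case (3), such a resolution is given by Proposition \ref{prop:characters} and Theorem \ref{thm:abelian}.
Finally, $Y_0\preceq Y$ whenever $Y$ dominates $Y_0$.
\end{proof}

Applying the embedding to $\cO_V\otimes\bC[G]$, we obtain a substitute for the tautological bundle of a moduli space of $G$-constellations.

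\begin{corollary}
In the situation of Theorem \ref{thm:main}, there is a perfect complex $\cR$ on $Y$ with
\[
\Hom(\cR,\cR)\cong\bC[V]\rtimes G,\qquad\Hom(\cR,\cR[i])=0\quad(i\ne0),
\]
which agrees over a dense open subset of $V/G$ with the direct image of $\cO_V$.
\end{corollary}

\begin{corollary}\label{cor:simple}
Let $V$ be a faithful representation of a non-abelian finite simple group $G$.
\begin{enumerate}
\item[(1)] Conjecture \ref{conj} holds for $[V/G]$ if $V/V^G$ is reducible.
\item[(2)] There is an absolute constant $q_0$ such that Conjecture \ref{conj} holds for $[V/G]$ whenever $G$ is of Lie type over a field with at least $q_0$ elements.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Write $V=W\oplus W'$ with non-trivial, hence faithful, summands.
Since $G\subset\SL(W')$, the age of any $g\ne1$ on $W'$ is a positive integer.
So condition (2) of Theorem \ref{thm:intro} holds.

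(2) Write $V=V^G\oplus V'$.
By Gluck's theorem \cite{Gluck}, there is an absolute constant $C$ such that $|\chi(g)|\le Cq^{-1/2}\chi(1)$ for every non-trivial irreducible character $\chi$ and every $g\ne1$, where $q$ is the size of the field.
By Jordan's theorem, only finitely many non-abelian simple groups have a faithful representation of dimension less than $63$.
So $V'$ satisfies condition (3) of Theorem \ref{thm:intro} when $q$ is large.
Let $\cX'$ be the model of $V'/G$ constructed in Proposition \ref{prop:characters}.
Multiplying each step of that construction by $V^G$ gives $[V/G]\preceq V^G\times\cX'$, and Theorem \ref{thm:abelian} applies to $V^G\times\cX'$.
\end{proof}

\begin{remark}
Suppose that $V$ is irreducible of dimension at least two and that some $g\in G$ has age one and no non-zero fixed vector.
Then $g$ has age less than one at some point of the blow-up of the origin, by \eqref{eq:tangent}.
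Unless this is repaired by dividing out the scalars, our method stops here.
Conjecture \ref{conj} for such groups requires a further idea.
\end{remark}

\begin{thebibliography}{ADHL15}

\bibitem[Abu16]{Abuaf}
R.~Abuaf, \emph{Categorical crepant resolutions for quotient singularities}, Math. Z. \textbf{282} (2016), 679--689.

\bibitem[ADHL15]{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface, \emph{Cox rings}, Cambridge University Press, 2015.

\bibitem[BFK19]{BFK}
M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019), 235--303.

\bibitem[BK04]{BK}
R.~Bezrukavnikov and D.~Kaledin, \emph{McKay equivalence for symplectic resolutions of quotient singularities}, Proc. Steklov Inst. Math. \textbf{246} (2004), 13--33.

\bibitem[BKR01]{BKR}
T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

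\bibitem[BLS16]{BLS}
D.~Bergh, V.~Lunts and O.~Schn\"urer, \emph{Geometricity for derived categories of algebraic stacks}, Selecta Math. \textbf{22} (2016), 2535--2568.

\bibitem[BO02]{BO}
A.~Bondal and D.~Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM (Beijing, 2002), Vol.~II, 47--56.

\bibitem[BR19]{BR}
D.~Bergh and D.~Rydh, \emph{Functorial destackification and weak factorization of orbifolds}, arXiv:1905.00872.

\bibitem[Glu95]{Gluck}
D.~Gluck, \emph{Sharper character value estimates for groups of Lie type}, J. Algebra \textbf{174} (1995), 229--266.

\bibitem[HL15]{HL}
D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

\bibitem[IR96]{IR}
Y.~Ito and M.~Reid, \emph{The McKay correspondence for finite subgroups of $\SL(3,\bC)$}, Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 221--240.

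\bibitem[Ish17]{Ishii}
A.~Ishii, \emph{$G$-constellations and the maximal resolution of a quotient surface singularity}, arXiv preprint, October 2017.

\bibitem[Kaw05]{Kawamata_log}
Y.~Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005), 211--231.

\bibitem[Kaw14]{Kawamata_toric}
Y.~Kawamata, \emph{Derived categories of toric varieties III}, arXiv:1412.8040.

\bibitem[Kaw16]{Kawamata_GL3}
Y.~Kawamata, \emph{Derived McKay correspondence for $\GL(3,\bC)$}, arXiv:1609.09540.

\bibitem[KPS17]{KPS}
A.~Krug, D.~Ploog and P.~Sosna, \emph{Derived categories of resolutions of cyclic quotient singularities}, arXiv:1701.01331.

\bibitem[Kuz08]{Kuznetsov}
A.~Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. \textbf{13} (2008), 661--696.

\bibitem[Nim26]{Nimura}
S.~Nimura, \emph{Moduli spaces of $G$-constellations and birational geometry of quotient surfaces}, arXiv:2612.47682.

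\bibitem[Rei87]{Reid}
M.~Reid, \emph{Young person's guide to canonical singularities}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 345--414.

\bibitem[Ver99]{Verbitsky}
M.~Verbitsky, \emph{Holomorphic symplectic geometry and orbifold singularities}, arXiv:math/9903175.

\bibitem[W{\l}o22]{Wlodarczyk}
J.~W{\l}odarczyk, \emph{Functorial resolution by torus actions}, arXiv:2203.03090.

\bibitem[ZZ26]{ZZ}
N.~Zhang and S.~Zhang, \emph{Counterexamples to the inequality part of the DK conjecture in every dimension at least three}, arXiv:2612.01502.

\end{thebibliography}

\end{document}
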